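# Lifting the field of norms without Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be any prime and $K$ any finite extension of $\mathbf Q_p$. We show that the Galois action on the field of norms of a false Tate curve extension of $K$ does not lift to characteristic $0$, even if no Frobenius is required. If a commuting Frobenius is required, no single element of infinite order lifts. For an arbitrary totally ramified $p$-adic Lie extension, we show that if the group action lifts, then it also lifts together with a power of Frobenius.

## 1. Introduction

Fix a prime $p$ and a finite extension $K$ of $\mathbf Q_p$ with residue field $k=\mathbf F_q$. Throughout, $L/K$ is a totally ramified Galois extension whose group $\Gamma$ is a $p$-adic Lie group of dimension $d\ge1$, with Lie algebra $\mathfrak g$. Its field of norms [Win83] is a local field $E=k((T))$ on which $\Gamma$ acts faithfully. A lift of this action to characteristic $0$, together with a commuting Frobenius, is the starting point for a theory of $(\varphi,\Gamma)$-modules over $L$.

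### 1.1. Lifts with and without Frobenius

**Definition 1.1.** A *coefficient ring* is a complete Noetherian local ring $(R,\mathfrak m)$ with residue field $k$. Put $A_R=\varprojlim_\ell (R/\mathfrak m^\ell)((T))$. A *substitution* of $A_R$ is a map $a(T)\mapsto a(P)$, where $P\in A_R$ has nonzero reduction $\bar P\in Tk[[T]]$.

1. A *lift over $R$* of a closed subgroup $\Delta\subset\Gamma$ is an action of $\Delta$ on $A_R$ by substitutions that reduces to the action on $E$. No continuity in the group variable is assumed.
2. A *Frobenius lift* is a substitution with $\bar P=T^{q^j}$ for some $j\geq1$.

The main example is $R=\mathcal O_F$, where $F/\mathbf Q_p$ is finite with residue field $k$ and uniformizer $\varpi$. Berger [Ber14, Question 1.2] asked when $\Gamma$ has a lift over $\mathcal O_F$ commuting with a Frobenius lift, with $j=1$. General $j$ is allowed in [Poy22]. When $P$ is a power series, Berger showed that $\Gamma$ must be abelian, and Poyeton [Poy22] related $L$ to relative Lubin–Tate groups. Wei [Wei26] has constructed a lift for the anticyclotomic extension of $\mathbf Q_{p^2}$, $p$ odd, in which $P$ is not a power series.

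### 1.2. False Tate curve extensions

A *false Tate curve extension* is a field $L=K(\mu_{p^\infty},a^{1/p^\infty})$, where $a\in K^\times$ is not a root of unity. By Kummer theory, its Galois group is solvable of dimension $2$, and $\det\operatorname{Ad}$ is the cyclotomic character $\chi$. The Lie algebra of inertia contains $[\mathfrak g,\mathfrak g]$ and surjects onto the cyclotomic quotient, so inertia is open. We replace $K$ by its maximal unramified extension in $L$, which makes $L/K$ totally ramified.

Yuan [Yua26] proved that for $p\ge3$, $K=\mathbf Q_p$ and $a=p$, no lift of $\Gamma$ over $\mathcal O_F$ commutes with a lift of $T\mapsto T^p$. That obstruction uses the Frobenius and two particular elements of $\Gamma$, and it appears modulo $p\varpi$. Yuan expects non-liftability for every $K$, with $a$ a uniformizer.

### 1.3. Main results

Each of the first two assertions below implies Yuan's theorem and its expected generalization.

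**Theorem A.** *Let $L/K$ be a false Tate curve extension, with $p$ and $K$ arbitrary.*

1. *There is an integer $N$ such that $p^NR=0$ whenever some open subgroup of $\Gamma$ lifts over $R$. In particular, no open subgroup lifts over any $\mathcal O_F$.*
2. *No element of infinite order in $\Gamma$ lifts to a substitution of $A_{\mathcal O_F}$ that commutes with a Frobenius lift.*
3. *Suppose that $p\ge3$, $K=\mathbf Q_p$ and $a=p$. Then $\Gamma$ lifts over $R$ if and only if $pR=0$. For $p\ge5$, the same holds for every open subgroup of $\Gamma$.*

The second theorem says that for a general extension, too, the group action alone decides liftability.

**Theorem B.** *Let $L/K$ be any infinite totally ramified $p$-adic Lie extension, and let $R$ be $\mathcal O_F$ or an Artinian coefficient ring. If $\Gamma$ lifts over $R$, then some lift of $\Gamma$ over $R$ commutes with a Frobenius lift. If $\Gamma$ lifts over $\mathcal O_F$, then moreover the character $\det\operatorname{Ad}$ has finite order.*

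**Remark 1.2.** The hypotheses in Theorem A are needed. Every sufficiently small procyclic subgroup lifts if no Frobenius is required (Lemma 2.1). Every finite subgroup $\Delta$ lifts with a Frobenius: lift $E^\Delta$ with its Frobenius, and then lift the étale extension $E/E^\Delta$.

In Theorem B we do not claim that $j=1$, nor that the given lift itself commutes with a Frobenius lift.

### 1.4. Strategy of the proof

Given a lift, put $\delta_g=g(T)-T$. We show that there is a formal group law $\mathcal F$ over $A_R$ such that $\delta_{gh}$ is asymptotic to $\mathcal F(\delta_g,\delta_h)$ as $g,h\to1$. This is in the spirit of Lubin's suggestion [Lub94] that commuting series come from formal groups. There are two cases.

- **An open subgroup (Section 3).** By Sen's ramification theorem, the points $\delta_g$ are just dense enough to violate the Blaschke condition. They therefore control the coefficients of bounded power series. Together with the near-commutativity of small elements, this produces $\mathcal F$.
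- **A commuting Frobenius (Section 4).** We differentiate the commutation relation and divide by a power of $\varpi$, as in the construction of the normalized derivative in [Yua26]. We do so for all iterates of the Frobenius and to all precisions.

The reduction of $\mathcal F$ gives a Galois cocycle $\rho$ with values in a division algebra. In Section 5 we show that a lift yields a fixed point of $\rho$ on Lubin–Tate space, and that a fixed point yields a lift with Frobenius. The latter construction is modelled on Serre–Tate theory [Kat81]. In Section 6 we study $\rho$ through crystalline periods. Section 7 proves the theorems.

### 1.5. Notation

- Put $Q=p^d$. Fix a uniform open normal subgroup $\Gamma_0\subset\Gamma$ and let $\Gamma_n=\{g^{p^n}:g\in\Gamma_0\}$. Then $[\Gamma_n:\Gamma_{n+1}]=Q$ and $[\Gamma_m,\Gamma_n]\subset\Gamma_{m+n}$ [DDMS99].
- From now on $\Delta$ is an infinite closed subgroup of $\Gamma$, and $\Delta_n=\Delta\cap\Gamma_n$. For large $n$ we have $\Delta_{n+1}=\{g^p:g\in\Delta_n\}\ne\Delta_n$.
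- The absolute Galois group $G_K$ acts on a separable closure $E^s$ of $E$, with $G_L=\operatorname{Gal}(E^s/E)$. There is an equivariant embedding of valued fields $E^s\subset\mathbf C_p^\flat$ [Win83, §§3–4]. We write $G_\Delta$ for the preimage of $\Delta$ in $G_K$, and $I_K,I_L$ for the inertia groups.
- For a Laurent series $a$, let $v(a)$ be the least exponent occurring in $a$. We extend $v$ from $E$ to $\mathbf C_p^\flat$. Divided derivatives are defined by $a(T+y)=\sum_j(\partial^{[j]}a)y^j$. A superscript $\gamma$ on a power series denotes the action of $\gamma$ on its coefficients.

The ramification filtration of $\Gamma$ acting on $E$ is the upper numbering filtration, reindexed by $t\mapsto\int_0^t[\Gamma:\Gamma^w]\,dw$ [Win83, §3.3]. Sen [Sen72] proved that $\Gamma^{ne+c}\subset\Gamma_n\subset\Gamma^{ne-c}$ for a constant $c$, where $e$ is the absolute ramification index of $K$. Hence there are rational constants $c_1,c_2>0$ such that, in $E$,

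$$v(\delta_g)\ge c_1Q^n\quad(g\in\Gamma_n),\qquad v(\delta_g-\delta_h)=v(\delta_{g^{-1}h})\le c_2Q^n\quad(g^{-1}h\notin\Gamma_{n+1}).\tag{1.1}$$

## 2. Finite-precision lifts and asymptotic expansions

In Sections 2 and 3, $R$ is Artinian with $\mathfrak m^\ell=0$. We put $A=R((T))$ and $A^+=R[[T]]$. Note that $v(ab)\ge v(a)+v(b)$ and $v(\partial^{[j]}a)\ge v(a)-j$.

### 2.1. Estimates for substitutions

**Lemma 2.1.**

1. *If $a\in A^+$ and $\bar a\neq0$, then $v(a^{-1})\ge-\ell\,v(\bar a)$.*
2. *For a fixed substitution, $v(a(P))\ge v(\bar P)v(a)-O(1)$, uniformly in $a$.*
3. *Let $\tilde g$ be a substitution lifting $g\in\Gamma_0\setminus\{1\}$. It extends to a unique lift of $g^{\mathbf Z_p}$. This lift commutes with every substitution that commutes with $\tilde g$.*
4. *For every lift of $\Delta$, there is $c>0$ such that $v(\delta_g)\ge cQ^n$ for all large $n$ and all $g\in\Delta_n$. In particular, such $g$ preserve $v$.*

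*Proof.* (1) Write $a=a_0+a_1$ with $a_0\in T^{v(\bar a)}(A^+)^\times$ and $a_1\in\mathfrak mA^+$. Then $a^{-1}=\sum_{i<\ell}(-a_1)^ia_0^{-i-1}$.

(2) For an integer $b\geq 0$, the ring $A_b=\sum_i\mathfrak m^iT^{-bi}A^+$ lies between $A^+$ and $T^{-b\ell}A^+$. For large $b$, the element $P/T^{v(\bar P)}$ is a unit of $A_b$, and the estimate follows.

(3) A substitution with $P\in T+T^2A_b$ preserves each $T^iA_b$ and acts trivially on $T^iA_b/T^{i+1}A_b$. These substitutions therefore form a pro-$p$ group $\mathcal G_b$, which contains $\tilde g$ for large $b$. The powers $\tilde g^{\,t}$, for $t\in\mathbf Z_p$, give a lift. It has the commutation property by continuity.

Let $t\mapsto g_t$ be another lift with $g_1=\tilde g$. By the commutation property, $t\mapsto g_t\tilde g^{-t}$ is a homomorphism. It takes values in the group of substitutions trivial modulo $\mathfrak m$, whose exponent divides $p^\ell$. It thus vanishes on $\mathbf Z+p^\ell\mathbf Z_p=\mathbf Z_p$.

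(4) The group $\Delta_0$ is a product of finitely many procyclic subgroups [DDMS99, Theorem 3.17]. By (3), it acts through a single $\mathcal G_b$. Let $1\ne g\in\Delta_n$ and $r=v(\bar\delta_g)-1$. The $R$-linear operator $g-1$ satisfies

$$(g-1)T^iA^+\subset T^{i+r}A^++\mathfrak m\,T^{i-b\ell}A^+ .$$

Hence $v((g-1)^iT)\ge r-b\ell^2$ for $i\ge\ell$. For $0<i<\ell$ we have $\binom{p^{2\ell}}{i}=0$ in $R$. The binomial formula and (1.1) now give $v(\delta_h)\ge c_1Q^n-O(1)$ for $h=g^{p^{2\ell}}$. For large $n$, every nontrivial element of $\Delta_{n+2\ell}$ has this form. ∎

### 2.2. Expansions and the formal group

Fix a lift of $\Delta$ over $R$. For a power series $f$, let $f_{<N}$ be its part of total degree less than $N$.

**Definition 2.2.** Let $\phi:\Delta^r\to A$ and $f\in A[[y_1,\dots,y_r]]$. We write $\phi\sim f$, and call $f$ an *expansion* of $\phi$, if for every $b>0$ and every sufficiently large $N$ there is $n_0$ such that

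$$v\bigl(\phi(g_1,\dots,g_r)-f_{<N}(\delta_{g_1},\dots,\delta_{g_r})\bigr)\ge bQ^n\qquad(n\ge n_0,\ g_i\in\Delta_n).$$

The lift is *regular* if $g\mapsto\partial^{[j]}\delta_g$ has an expansion for every $j\ge0$.

By Lemma 2.1(4), a fixed monomial of degree at least $N$ takes values of valuation at least $cNQ^n-O(1)$. It follows that expansions can be added, multiplied and substituted into one another. Also $g(a)\sim a(T+y)$ for fixed $a\in A$.

**Lemma 2.3.** *A function has at most one expansion.*

*Proof.* Suppose that $0\sim f$. Let $\eta R$ be a minimal nonzero ideal. By induction on the length of $R$, the coefficients of $f$ lie in $\eta A\cong E$. So we may assume that $R=k$.

Suppose $f\ne0$. Let $y^\alpha$ be its least monomial for the lexicographic order that compares the exponent of $y_r$ first, then that of $y_{r-1}$, and so on. Choose $s\ge 0$ with $c_1Q^s\ge(|\alpha|+1)c_2$, and take $g_i\in\Delta_{n+is}\setminus\Delta_{n+is+1}$. Write $\delta=(\delta_{g_i})_i$.

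By (1.1), every other monomial $y^\beta$ of $f$ satisfies $v(\delta^\beta)\ge v(\delta^\alpha)+c_2Q^n$. So for every fixed $N>|\alpha|$ and all large $n$,

$$v(f_{<N}(\delta))\le|\alpha|c_2Q^{rs}Q^n+O(1).$$

This contradicts $0\sim f$. ∎

For $\gamma\in\Delta$, put $\phi_\gamma(y)=(\gamma T)(T+y)-\gamma T\in A[[y]]$. Its linear coefficient is a unit, and $\phi_{\gamma\gamma'}=\phi_{\gamma'}^\gamma\circ\phi_\gamma$.

**Proposition 2.4.** *If the lift is regular, then $(g,h)\mapsto\delta_{gh}$ has an expansion $\mathcal F\in A[[x,y]]$. It is a commutative formal group law, and $\phi_\gamma:\mathcal F\to\mathcal F^\gamma$ is an isomorphism for every $\gamma\in\Delta$.*

*Proof.* For $g$ near $1$ we have

$$\delta_{gh}=\delta_g+g(\delta_h)=\delta_g+\sum_{j\ge0}(\partial^{[j]}\delta_h)\,\delta_g^j.\tag{2.1}$$

If $\partial^{[j]}\delta_h\sim\alpha_j(y)$, then $\delta_{gh}\sim\mathcal F(x,y)=x+\sum_j\alpha_j(y)x^j$. By Lemma 2.3, the unit and associativity laws in $\Delta$ give those of $\mathcal F$. Since $\delta_{hg}-\delta_{gh}=gh(\delta_{(gh)^{-1}hg})$, we have for large $m,n$

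$$v(\delta_{hg}-\delta_{gh})\ge cQ^{m+n}\qquad(g\in\Delta_n,\ h\in\Delta_m).\tag{2.2}$$

Hence $\mathcal F$ is commutative.

Finally, $\gamma(\delta_{\gamma^{-1}g\gamma})=g(\gamma T)-\gamma T\sim\phi_\gamma$. Apply $\gamma$ to the estimate defining $\mathcal F$ at the pair $(\gamma^{-1}g\gamma,\gamma^{-1}h\gamma)$. Lemmas 2.1(2) and 2.3 give $\phi_\gamma(\mathcal F(x,y))=\mathcal F^\gamma(\phi_\gamma(x),\phi_\gamma(y))$. ∎

## 3. Case of an open subgroup: interpolation

In this section $\Delta$ is open, so $\Delta_n=\Gamma_n$ for large $n$. We fix a lift of $\Delta$ over $R$.

**Lemma 3.1.** *Let $G_m=\sum_iG_{m,i}y^i\in A[[y]]$ satisfy $v(G_{m,i})\ge-CQ^m-i$ for a constant $C>0$. Suppose that, for some real $b$ and every fixed $s\geq 0$,*

$$\inf_{g\in\Gamma_{m-s}}v(G_m(\delta_g))\ge(b-o(1))Q^m\qquad(m\to\infty).$$

*Then $v(G_{m,i})\ge(b-o(1))Q^m$ for every fixed $i$.*

*Proof.* First let $R=k$. Suppose that for some $i$ and some $\varepsilon>0$ we have $v(G_{m,i})\le(b-3\varepsilon)Q^m$ for infinitely many $m$. Put $C'=(|b|+C+ic_1)/(c_1-c_1/Q)$. Choose $0<\kappa\le1/2$ and integers $1\le t_0\le s$ with

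$$2\kappa c_2\le\varepsilon,\qquad ic_1Q^{-t_0}\le\varepsilon,\qquad\sum_{t=t_0}^s\frac\kappa t>C'.$$

This is possible because the harmonic series diverges. Take a large $m$ with $v(G_{m,i})\le(b-3\varepsilon)Q^m$.

*Step 1: a disc with few zeros.* For $r>1$, the concave function $\mu(r)=\min_j(v(G_{m,j})+jr)$ satisfies

$$-CQ^m\le\mu(r)\le(b-3\varepsilon)Q^m+ir.$$

Put $r_n=c_1Q^n$. Let $Z_n$ be the multiset of zeros $z$ of $G_m$ with $v(z)\ge r_n$, in an algebraic closure of $E$. Then $|Z_n|$ is the left slope of $\mu$ at $r_n$, so

$$|Z_n|(r_n-r_{n-1})\le\mu(r_n)-\mu(r_{n-1}).$$

Summing gives $\sum_{t=0}^s|Z_{m-t}|Q^{-t}\le C'$. Hence there is $t\in[t_0,s]$ such that $|Z_n|\le\kappa Q^t/t$, where $n=m-t$.

*Step 2: a point far from these zeros.* By (1.1), for fixed $z$ and $j$, the elements $g$ with $v(\delta_g-z)>c_2Q^{j-1}$ lie in one coset of $\Gamma_j$. Take $Q^t$ representatives for $\Gamma_n/\Gamma_m$. Discard those with $v(\delta_g-z)>c_2Q^{m-1}$ for some $z\in Z_n$. At most $|Z_n|\le Q^t/2$ are discarded.

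Fix $z\in Z_n$. For $n<j<m$, at most $Q^{m-j}$ representatives have $v(\delta_g-z)\in(c_2Q^{j-1},c_2Q^j]$. At most $Q^{m-n}$ have $v(\delta_g-z)\le c_2Q^n$. So the sum of $v(\delta_g-z)$ over the remaining representatives is at most $tc_2Q^m$. By averaging, some $g\in\Gamma_n$ satisfies

$$\sum_{z\in Z_n}v(\delta_g-z)\le\frac{|Z_n|\,tc_2Q^m}{Q^t/2}\le\varepsilon Q^m.$$

Weierstrass preparation now gives

$$v(G_m(\delta_g))=\mu(r_n)+\sum_{z\in Z_n}\bigl(v(\delta_g-z)-r_n\bigr)\le(b-\varepsilon)Q^m.$$

As $g\in\Gamma_{m-s}$, this contradicts the hypothesis.

*Step 3: general $R$.* We use induction on the length of $R$. Let $\eta R$ be a minimal nonzero ideal. Choose a set-theoretic section of $R\to R/\eta R$ that preserves $0$. Applying it to all coefficients, write $G_m=G_m^{(1)}+\eta G_m^{(2)}$ with $G_m^{(2)}\in E[[y]]$. Both summands satisfy the coefficient bound.

By induction, the conclusion holds for $G_m^{(1)}$. Fix $s$ and let $g\in\Gamma_{m-s}$. The term of degree $i$ in $G_m^{(1)}(\delta_g)$ has valuation at least $-CQ^m+i(cQ^{m-s}-1)$. For large $m$, this exceeds $bQ^m$ for all $i$ beyond a bound independent of $m$. The finitely many other terms have valuation at least $(b-o(1))Q^m$.

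Thus $G_m^{(1)}$ satisfies the hypothesis on values, and therefore so does $G_m^{(2)}$. The case $R=k$ applies to $G_m^{(2)}$ and finishes the proof. ∎

**Proposition 3.2.** *Every lift of an open subgroup over $R$ is regular.*

*Proof.* Fix $j\geq1$ and write $\Psi_g(y)=\delta_g(T+y)$. For large $m$ and $0\le i\le j$, choose $h_i\in\Gamma_{m+i}\setminus\Gamma_{m+i+1}$. Put

$$y_i=\delta_{h_i},\qquad\lambda_i=\prod_{i'\ne i}(y_i-y_{i'})^{-1},\qquad G_m(y)=\sum_{i=0}^j\lambda_i\bigl(y-y_i+\Psi_{h_i}(y)\bigr).$$

By (1.1) and Lemma 2.1(1), $v(\lambda_i)\ge-CQ^m$ with $C$ independent of $m$. So $G_m$ satisfies the coefficient bound in Lemma 3.1.

Fix $s$ and let $g\in\Gamma_{m-s}$. By (2.1) and (2.2), $G_m(\delta_g)$ differs from the divided difference $\sum_i\lambda_i\Psi_g(y_i)$ by an element of valuation at least $cQ^{2m-s}-CQ^m$. This divided difference equals

$$\sum_{n\ge j}(\partial^{[n]}\delta_g)\,\mathsf h_{n-j}(y_0,\dots,y_j),$$

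where $\mathsf h_r$ is the complete symmetric polynomial of degree $r$. Since $v(y_i)\ge cQ^m$, we get

$$v\bigl(G_m(\delta_g)-\partial^{[j]}\delta_g\bigr)\ge(c-o(1))Q^m\qquad(g\in\Gamma_{m-s}).\tag{3.1}$$

Lemma 3.1 therefore applies to $G_{m+1}-G_m$, with $b=c$. So each sequence $(G_{m,i})_m$ converges to some $a_i\in A$, and $v(G_{m,i}-a_i)\ge(c-o(1))Q^m$.

Given $b>0$, choose $s$ with $cQ^s>b$, and let $N>(b+CQ^s)/c$. For $g\in\Gamma_n$, take $m=n+s$. When $n$ is large, the terms of $G_m(\delta_g)$ of degree at least $N$ have valuation at least $bQ^n$. So do the terms $(G_{m,i}-a_i)\delta_g^i$ for $i<N$, and so does the difference in (3.1). Hence $\partial^{[j]}\delta_g\sim\sum_ia_iy^i$. ∎

Taking $R=k$ and $\Delta=\Gamma$, we obtain a formal group law $\mathcal F_E$ over $E$. By Lemma 2.3, the formal group of any regular lift of any $\Delta$ reduces to $\mathcal F_E$.

**Lemma 3.3.** *The height of $\mathcal F_E$ is $d$.*

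*Proof.* We have $\delta_{g^p}\sim[p]_{\mathcal F_E}$, so this series is nonzero by (1.1). Let $ay^{p^h}$ be its first term. For large $n$ and $g\in\Gamma_n\setminus\Gamma_{n+1}$, we get $v(\delta_{g^p})=p^hv(\delta_g)+v(a)$. Iterating and comparing with (1.1) gives $p^h=Q$. ∎

## 4. Case of a commuting Frobenius: a differential equation

Here $\Delta$ need not be open.

**Proposition 4.1.** *Suppose that a lift of $\Delta$ over $\mathcal O_F$ commutes with a Frobenius lift $\varphi$. Then it is regular modulo every power of $\varpi$.*

*Proof.* Put $P=\varphi(T)$, with $\bar P=T^{q'}$. The derivative $P'$ is divisible by $\varpi$. It is nonzero, since its coefficient of $T^{q'-1}$ is $q'$ times a unit. Write $P'=\varpi^sU$, with $U$ a unit of the discrete valuation ring $A_{\mathcal O_F}$.

The series $P_i=\varphi^i(T)$ has derivative $\varpi^{si}U_i$, where $U_i=U\varphi(U)\cdots\varphi^{i-1}(U)$. Differentiating $g(P_i)=\varphi^i(gT)$ and cancelling $\varpi^{si}$ gives

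$$1+\delta_g'=\bigl(1+\varphi^i(\delta_g')\bigr)\,U_i/g(U_i).\tag{4.1}$$

Since $\varpi\mid P'$, induction gives $P_i(T+y)-P_i(T)\in(\varpi,y)^{i+1}$. Hence the series $f_i(y)=U_i(T)/U_i(T+y)$ converge $(\varpi,y)$-adically to some $f\in A_{\mathcal O_F}[[y]]$.

Now work modulo $\varpi^\ell$. Then $f_i\to f$ in the $y$-adic topology, and $U_i/g(U_i)\sim f_i$. For fixed $i$ and $g\in\Delta_n$, Lemma 2.1 gives $v(\varphi^i(\delta_g'))\ge(q')^icQ^n-O(1)$. Taking $i$ large in terms of the constant $b$ of Definition 2.2, we deduce from (4.1) that $\delta_g'\sim f-1$.

It follows that if $\phi\sim\beta$, then $\partial_T\phi\sim\partial_T\beta+(f-1)\partial_y\beta$. By induction there are series $\beta_j\in A_{\mathcal O_F}[[y]]$, independent of $\ell$, such that $j!\,\partial^{[j]}\delta_g\sim\beta_j$ modulo every $\varpi^\ell$.

Applying Lemma 2.3 modulo $j!$ shows that $\beta_j=j!\,\alpha_j$ with $\alpha_j\in A_{\mathcal O_F}[[y]]$. The relation modulo $j!\,\varpi^\ell$ then says that $\partial^{[j]}\delta_g\sim\alpha_j$ modulo $\varpi^\ell$. ∎

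## 5. Regular lifts and Lubin–Tate space

### 5.1. From lifts to fixed points

Let $H$ be the Honda formal group law over $\mathbf F_p$ with $[p](x)=x^Q$. Its geometric endomorphisms are defined over $\mathbf F_Q$. They form the maximal order $\mathcal O_D$ of a central division algebra $D$ of dimension $d^2$ over $\mathbf Q_p$.

By Lemma 3.3 and Lazard's classification [Laz55], we may fix an isomorphism $\iota:\mathcal F_E\to H$ over $E^s$. Define $\rho:G_K\to\mathcal O_D^\times$ by

$$\iota^\gamma\circ\phi_\gamma=\rho(\gamma)^{-1}\circ\iota.\tag{5.1}$$

The map $\rho$ is continuous and satisfies $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')^\gamma$. In particular, it is a homomorphism on the subgroup fixing $\mathbf F_Q$, which contains $I_K$.

Let $\mathcal H_u$ be the universal deformation of $H$ over $\mathbf Z_p[[u_1,\dots,u_{d-1}]]$. We use the following facts [LT66, Theorem 3.1], [Kat81, Lemma 1.1.3]. Let $\mathcal G$ be a formal group law over an Artinian local ring $B$ whose residue field contains $\mathbf F_Q$, with an isomorphism from its reduction to $H$.

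- There is a unique $u\in\mathfrak m_B^{d-1}$ for which this isomorphism lifts to an isomorphism $\mathcal G\to\mathcal H_u$.
- Homomorphisms between such group laws are determined by their reductions.
- For large $n$, every element of $p^n\mathcal O_D$ lifts to an endomorphism of $\mathcal H_u$.

For an Artinian coefficient ring $R$, put $\breve R=R\otimes_{W(k)}W(\bar k)$. Let $\sigma$ be its $R$-linear $q$-Frobenius.

**Definition 5.1.** A *$\Delta$-point over $R$* is an element $u\in(\mathfrak m\breve R)^{d-1}$ such that, for every $\gamma\in G_\Delta$, the automorphism $\rho(\gamma)$ lifts to an isomorphism $\mathcal H_{\gamma u}\to\mathcal H_u$.

**Proposition 5.2.** *A regular lift of $\Delta$ over $R$ determines a $\Delta$-point over $R$, compatibly with passage to quotients of $R$.*

*Proof.* Let $A^s$ be the strict henselization of $A=R((T))$, with residue field $E^s$. It is an Artinian local ring, flat over $R$, and it contains $\breve R$. The actions on $A$ and $E^s$ extend uniquely to an action of $G_\Delta$ on $A^s$.

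Let $\mathcal F$ be the formal group of the lift. There is a unique $u\in(\mathfrak mA^s)^{d-1}$ such that $\iota$ lifts to $\tilde\iota:\mathcal F\to\mathcal H_u$. For $\gamma\in G_\Delta$, the isomorphism

$$\tilde\iota\circ\phi_\gamma^{-1}\circ(\tilde\iota^{\,\gamma})^{-1}:\mathcal H_{\gamma u}\to\mathcal H_u$$

lifts $\rho(\gamma)$. If $\gamma$ is close to $1$, then $\rho(\gamma)$ also lifts to an automorphism of $\mathcal H_u$, so $\gamma u=u$. Thus the stabilizer of $u$ is open.

We claim that any element of $A^s$ with open stabilizer lies in $\breve R$. Suppose first that $R=k$. The minimal polynomial over $E$ of such an element is fixed by an infinite subgroup of $\Gamma$. An element of $E\setminus k$ has finite stabilizer, because $E$ is finite over the closed subfield that it generates over $k$. So the minimal polynomial has coefficients in $k$.

In general, let $\eta R$ be a minimal nonzero ideal. By induction, we may subtract an element of $\breve R$ and assume that our element lies in $\eta A^s\cong E^s$. Its stabilizer is still open, and the claim follows.

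Hence $u$ has coordinates in $\breve R$. The liftability of $\rho(\gamma)$ is an equality of Lubin–Tate parameters, so it descends from $A^s$ to $\breve R$. Compatibility with quotients follows from uniqueness. ∎

**Corollary 5.3.** *Let $I$ be a subgroup of $I_K\cap G_\Delta$, and let $\mathcal O=\mathbf Z_p[\rho(I)]\subset\mathcal O_D$. Suppose that $\mathcal O$ is not commutative. Then there is $N$, depending only on $\mathcal O$, such that $p^NR=0$ whenever $\Delta$ has a regular lift over $R$. If $\mathcal O=\mathcal O_D$, one can take $N=1$.*

*Proof.* Inertia fixes the point $u$, so $\mathcal O\subset\operatorname{End}(\mathcal H_u)$. The action on the tangent space is a ring homomorphism $\mathcal O\to\breve R$. It kills the two-sided ideal generated by the commutators. This ideal is nonzero, so it contains some $p^N$, since $\mathcal O[1/p]$ is a division algebra. For $\mathcal O_D$, it is the maximal ideal. ∎

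### 5.2. From fixed points to lifts with Frobenius

**Proposition 5.4.** *Let $u$ be a $\Gamma$-point over an Artinian ring $R$. Suppose that $\sigma^ju=u$, where $j\ge1$ and $q^j$ is a power of $Q$. Then $\Gamma$ has a lift over $R$ commuting with a lift of $T\mapsto T^{q^j}$. The same holds over $\mathcal O_F$, given compatible such points over all $\mathcal O_F/\varpi^\ell$, with a common $j$.*

*Proof.* *Step 1: an action of $H$ on $E^s$.* The Taylor map $a\mapsto a(T+z)$ extends to $E^s\to E^s[[z]]$ by separability. A subscript $T+z$ on a series means that this map is applied to its coefficients. Put $\epsilon=\iota^{-1}$ and $\lambda_z(y)=\mathcal F_E(z,y)-z$.

By (2.1), the function $(g,h)\mapsto g(\delta_h)$ has expansion $\lambda_z(y)$. Apply $g$ to the relation $\delta_{hh'}\sim\mathcal F_E$ and use Lemma 2.3 in three variables. This shows that $\lambda_z$ is an isomorphism $\mathcal F_E\to(\mathcal F_E)_{T+z}$.

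The isomorphisms $\lambda_z\circ\epsilon$ and $\epsilon_{T+z}$ from $H$ to $(\mathcal F_E)_{T+z}$ agree modulo $z$, so they are equal. Setting $z=\epsilon(x)$ gives

$$\epsilon(x)+\epsilon_{T+\epsilon(x)}(x')=\epsilon(H(x,x')).\tag{5.2}$$

Define $\mathsf a:E^s\to E^s[[x]]$ by $\mathsf a(a)=a(T+\epsilon(x))$. Since $T$ is a $p$-basis, a ring homomorphism from $E^s$ to a power series ring over $E^s$ is determined by its constant term and its value at $T$. Hence (5.2) shows that $\mathsf a$ is a coaction of $H$, and (5.1) shows that

$$\mathsf a(\gamma a)=\mathsf a(a)^\gamma\circ\rho(\gamma)^{-1}\qquad(\gamma\in G_K).\tag{5.3}$$

*Step 2: a torsor.* Let $E_n=(E^s)^{1/Q^n}$ and $x_n=x^{1/Q^n}$. Extracting roots in $\mathsf a$ and reducing modulo $x$ gives an $E^s$-linear coaction $E_n\to E_n[x_n]/(x_n^{Q^n})$ of $H[p^n]$. The induced map

$$E_n\otimes_{E^s}E_n\to E_n[x_n]/(x_n^{Q^n})$$

is surjective because $\epsilon'(0)\ne0$. It is bijective by dimension.

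In the limit, the perfect field $\bar E=\bigcup E_n$ is a torsor over $E^s$ under the affine group scheme $\varprojlim H[p^n]$. Formula (5.3) persists, since $\rho(\gamma)$ has coefficients in $\mathbf F_Q$.

*Step 3: lifting the torsor.* Put

$$\tilde A=R\otimes_{W(k)}W(\bar E),\qquad S=\varinjlim_n\mathcal O(\mathcal H_u[p^n]).$$

Both are flat over $\breve R$, and $S$ is a Hopf algebra. As $\bar E$ is perfect, for any $R$-algebra $B$, every $k$-algebra map $\bar E\to B/\mathfrak mB$ lifts uniquely to an $R$-algebra map $\tilde A\to B$. So the coaction of Step 2 lifts uniquely to a coaction $\tilde{\mathsf a}:\tilde A\to\tilde A\otimes_{\breve R}S$. Let $A^\natural$ be its ring of invariants.

We use a standard consequence of induction on length. If a complex of flat $R$-modules in nonnegative degrees is exact in positive degrees modulo $\mathfrak m$, then its $H^0$ is flat and commutes with base change. The cobar complex of $\tilde{\mathsf a}$ reduces to the Amitsur complex of $\bar E/E^s$. Therefore $A^\natural$ is flat over $R$, with reduction $E^s$.

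The ring $\tilde A$ carries an action of $G_K$ and a commuting $R$-linear lift $\varphi$ of the $q^j$-th power map. Write $q^j=Q^r$. The hypotheses on $u$ provide semilinear endomorphisms of $S$,

$$\gamma_S(s)=s^\gamma\circ\tilde\rho(\gamma)^{-1},\qquad\varphi_S(s)=s^{\sigma^j}\circ[p^r],$$

where $\tilde\rho(\gamma)$ is the lift of $\rho(\gamma)$. The identities

$$\tilde{\mathsf a}\,\gamma=(\gamma\otimes\gamma_S)\,\tilde{\mathsf a},\qquad\tilde{\mathsf a}\,\varphi=(\varphi\otimes\varphi_S)\,\tilde{\mathsf a}$$

hold modulo $\mathfrak m$: the first by (5.3), and the second because $\varphi_S$ reduces to the $q^j$-th power map. By uniqueness of lifts they hold exactly. Hence $G_K$ and $\varphi$ preserve $A^\natural$.

*Step 4: descent.* The action of $G_L$ on $A^\natural$ is discrete, and $H^i(G_L,E^s)=0$ for $i>0$. The same fact about complexes shows that $A'=(A^\natural)^{G_L}$ is flat over $R$, with reduction $E$. It carries commuting actions of $\Gamma$ and $\varphi$. The construction commutes with quotients of $R$, so for $\mathcal O_F$ we take the inverse limit.

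Since $E$ is formally smooth over $k$, its complete flat lifts are isomorphic. Thus $A'\cong A_R$. An $R$-algebra endomorphism of $A_R$ is determined by its reduction and its value at $T$, because a derivation of $E$ killing $T$ is zero. So $\Gamma$ and $\varphi$ act by substitutions. ∎

## 6. Arithmetic inputs: the periods of $\rho$

### 6.1. The period map

Let $\mathfrak m^\flat$ be the maximal ideal of $\mathcal O_{\mathbf C_p^\flat}$. The group $H(\mathfrak m^\flat)$ is a vector space over $D$.

**Lemma 6.1.** *There is an injective $\mathbf Q_p$-linear map $\xi:\mathfrak g\to H(\mathfrak m^\flat)$ such that, for $X\in\mathfrak g$ and $\gamma\in G_K$,*

$$\xi(\operatorname{Ad}(\gamma)X)=\rho(\gamma)\bigl(\gamma\,\xi(X)\bigr),\qquad v(\xi(X))=\lim_nQ^{-n}v(\delta_{\exp(p^nX)}).$$

*Proof.* For large $n$, put $g_n=\exp(p^nX)$ and $\xi_{N,n}=\iota_{<N}(\delta_{g_n})^{1/Q^n}$. We have $\delta_{g^p}\sim[p]_{\mathcal F_E}$ and $\iota([p]_{\mathcal F_E}(y))=\iota(y)^Q$. So, given $b$, for all sufficiently large $N\le N'$ and then all large $n$,

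$$v(\xi_{N,n+1}-\xi_{N,n})\ge b,\qquad v(\xi_{N',n}-\xi_{N,n})\ge b.$$

By completeness, there is a unique $\xi(X)$ with $\lim_N\liminf_nv(\xi(X)-\xi_{N,n})=\infty$. The linear term of $\iota$ dominates in $\xi_{N,n}$, which gives the formula for the valuation. By (1.1), this valuation is positive and finite for $X\ne0$, and it tends to infinity as $X\to0$.

The elements $\exp(p^nX)\exp(p^nY)$ and $\exp(p^n(X+Y))$ agree modulo $\Gamma_{2n-O(1)}$. Additivity therefore follows from $\delta_{gh}\sim\mathcal F_E$, as $H$ has coefficients in $\mathbf F_p$. Linearity follows by continuity. Equivariance follows from $\gamma(\delta_{\gamma^{-1}g\gamma})\sim\phi_\gamma$ and (5.1), as $\rho(\gamma)$ has coefficients in $\mathbf F_Q$. ∎

### 6.2. Solvable image

**Proposition 6.2.** *Suppose that $\rho(I_K)$ is solvable.*

1. *Some $\gamma\in G_K$ with $\rho(\gamma)=1$ acts on $\bar k$ as the $q^j$-th power map, where $j\ge1$ and $q^j$ is a power of $Q$.*
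2. *The character $\det\operatorname{Ad}$ has finite order.*

*Proof.* The image under $\rho$ of the subgroup fixing $\mathbf F_Q$ is a solvable $p$-adic Lie group. By Lie's theorem, its derived Lie algebra consists of nilpotent elements of $D$, so it is zero.

We can therefore choose a finite extension $K'/K$, with residue field $\mathbf F_{p^f}\supset\mathbf F_Q$, such that $G'=G_{K'}$ maps into $\Gamma_0$ and $\rho(G')$ lies in a commutative subfield $M\subset D$. Let $K_0'=W(\mathbf F_{p^f})[1/p]$.

*Step 1: a comparison isomorphism.* Let $\mathbb D$ be the dual of the rational contravariant Dieudonné module of $H$ over $\mathbf F_{p^f}$. It has dimension $d$ over $K_0'$, and $\varphi^f=p^{-f/d}$ on it. There are identifications

$$H(\mathfrak m^\flat)=(\mathbb D\otimes_{K_0'}B_{\mathrm{cris}}^+)^{\varphi=1}=H^0(\mathcal X,\mathcal O(1/d)),$$

compatible with $D$ and $G'$, where $\mathcal X$ is the Fargues–Fontaine curve [FF18, Chapters 4 and 8], [SW13, Theorem A].

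Suppose that the image of $\xi:\mathfrak g\otimes\mathcal O\to\mathcal O(1/d)$ has rank $r<d$. It is generated by global sections, so its slopes are nonnegative. Its degree is less than $1$, by stability of $\mathcal O(1/d)$. By the classification of bundles on $\mathcal X$ [FF18, Chapter 8], it is $\mathcal O^r$. Its global sections then have dimension $r$, which contradicts the injectivity of $\xi$.

So the determinant $\mathbf d\in B_{\mathrm{cris}}$ of $\xi$, in bases of $\mathfrak g$ and $\mathbb D$, is nonzero. For $\gamma\in G'$ it satisfies

$$\gamma\mathbf d=\frac{\det\operatorname{Ad}(\gamma)}{\operatorname{Nrd}\rho(\gamma)}\,\mathbf d,\qquad\varphi^f\mathbf d=p^f\mathbf d.\tag{6.1}$$

A nonzero element of $B_{\mathrm{cris}}$ spanning a Galois-stable $\mathbf Q_p$-line is a unit [Fon94, §5.1]. Hence

$$\mathfrak g\otimes_{\mathbf Q_p}B_{\mathrm{cris}}\cong\mathbb D\otimes_{K_0'}B_{\mathrm{cris}},\tag{6.2}$$

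compatibly with $\varphi$ and with $G'$, which acts on $\mathbb D$ through $\rho$.

*Step 2: weights.* Let $M'$ be a Galois closure of $M$ over $\mathbf Q_p$. Put $B'=B_{\mathrm{cris}}\otimes_{\mathbf Q_p}M'$, with $G'$ and $\varphi$ acting trivially on $M'$. Let $\mathcal W$ be the group of pairs $(\psi,\alpha)$, where $\psi:G'\to M'^\times$ is a continuous character and $\alpha\in M'^\times$. A vector $y$ has *weight* $(\psi,\alpha)$ if $\gamma y=\psi(\gamma)y$ for all $\gamma\in G'$ and $\varphi^fy=\alpha y$. Let $\mathcal P\subset\mathcal W$ be the set of weights of nonzero elements of $B'$.

A finite $K_0'\otimes M'$-module with a bijective semilinear $\varphi$ is free. Therefore $(\psi,\alpha)\in\mathcal P$ exactly when $\psi$ is crystalline and $\varphi^f=\alpha$ on $D_{\mathrm{cris}}(\psi^{-1})$. So $\mathcal P$ is a subgroup, stable under $\operatorname{Gal}(M'/\mathbf Q_p)$. For $(\psi,\alpha)\in\mathcal P$, the description of crystalline characters by local class field theory [Con11, Appendix B] reads

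$$\psi(\operatorname{rec}b)=\alpha^{\pm v_{K'}(b)}\prod_{\eta:K'\to\overline{M'}}\eta(b)^{n_\eta}\qquad(b\in K'^\times).\tag{6.3}$$

Here the $n_\eta$ are integers, and the sign depends on the normalization of $\operatorname{rec}$.

Decompose $\mathbb D\otimes_{\mathbf Q_p}M'$ under $M$. Each summand is $\varphi$-stable, hence free over $K_0'\otimes M'$. By (6.2), the Lie algebra $\mathfrak g\otimes B'$ has a basis $e_1,\dots,e_d$ of weights

$$w_i=(\eta_i\circ\rho,\ p^{-f/d}),$$

for certain embeddings $\eta_i:M\to M'$.

*Step 3: the weights are torsion modulo $\mathcal P$.* Suppose that every $w_i$ is nonzero in $V=(\mathcal W/\mathcal P)\otimes\mathbf Q$, written additively. Choose a linear form $\lambda:V\to\mathbf Q$ that is nonzero on each $w_i$.

The coefficient of $e_l$ in $[e_i,e_{i'}]$ has weight $w_i+w_{i'}-w_l$. If it is nonzero, then $w_l=w_i+w_{i'}$ in $V$. So $e_i\mapsto\lambda(w_i)e_i$ is an invertible derivation of $\mathfrak g\otimes B'$.

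Jacobson [Jac55] proved that a finite-dimensional Lie algebra over a field of characteristic $0$ with an invertible derivation is nilpotent. Passing to a residue field of $B'$, we see that $\mathfrak g$ is nilpotent. It has a nonzero central element, and this element is fixed by $G'$. A nonzero coordinate of it has weight $-w_i$ for some $i$. So $w_i\in\mathcal P$, a contradiction.

Thus $((\eta_i\circ\rho)^n,p^{-nf/d})\in\mathcal P$ for some $i$ and some $n\ge1$. By Galois conjugation this holds for every $i$.

*Step 4: conclusion.* By (6.3), $\rho(\operatorname{rec}p)^n$ is a power of $p$. It is also a unit, so it equals $1$. A lift to $G'$ of $\operatorname{rec}(p^{\pm n})$ proves (1).

Multiplying the $d$ weights gives $((\operatorname{Nrd}\rho)^n,p^{-nf})\in\mathcal P$. With (6.1), this gives $((\det\operatorname{Ad})^n,1)\in\mathcal P$. A crystalline character with values in $\mathbf Q_p^\times$ has the form $\chi^m\mu$ with $\mu$ unramified, and then $\alpha=p^{mf}\mu(\mathrm{Frob})$. So $\alpha=1$ forces the character to be trivial. This proves (2). ∎

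### 6.3. The false Tate curve extension of $\mathbf Q_p$

**Proposition 6.3.** *Let $p\ge3$, $K=\mathbf Q_p$ and $L=\mathbf Q_p(\mu_{p^\infty},p^{1/p^\infty})$. Then $\mathbf Z_p[\rho(I_K)]=\mathcal O_D$. If $p\ge5$, then also $\mathbf Z_p[\rho(I_L)]=\mathcal O_D$.*

*Proof.* Here $d=2$. A $\mathbf Z_p$-subalgebra equals $\mathcal O_D$ if it contains a uniformizer and an element whose residue is not in $\mathbf F_p$. We may replace $\rho$ by $\psi=\chi\rho^{-1}$, since their values generate the same algebras.

Let $\tau$ generate $\operatorname{Gal}(L/\mathbf Q_p(\mu_{p^\infty}))$, and put $x=\xi(\log\tau)$. By Lemma 6.1, $\gamma x=\psi(\gamma)(x)$. Viviani's computation [Viv04, Corollary 6.10], in the form given in [Yua26, §5], is

$$v(\delta_{\tau^{p^n}})-1=\frac{2p^{2n+2}+p-1}{p+1}.$$

So $v(x)=2p^2/(p+1)$. The maximal tame subextension of $L$ is $\mathbf Q_p(\mu_p)$. Hence the multiplicative map $\sharp:\mathbf C_p^\flat\to\mathbf C_p$ satisfies $v_p(T^\sharp)\in p^{\mathbf Z}/(p-1)$ [Win83, §4.2], and

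$$v_p(x^\sharp)\in\frac{2}{p^2-1}\,p^{\mathbf Z}.\tag{6.4}$$

*Residues.* For $\gamma\in I_K$, the residue of $\psi(\gamma)$ is that of $\gamma x/x$. The order of this tame character is the prime-to-$p$ part of the denominator in (6.4), namely $(p^2-1)/2$. This does not divide $p-1$. On $I_L$ the order is $(p+1)/2$, which does not divide $p-1$ when $p\ge5$.

*A uniformizer.* For $\gamma$ in the wild inertia group $I^w$, the element $\psi(\gamma)-1$ lies in the maximal ideal of $\mathcal O_D$. Suppose that it always lies in $p\mathcal O_D$. Then $v(\gamma x/x-1)\ge(p^2-1)v(x)$ on $I^w$.

By (6.4), there is $i\in\mathbf Z$ such that $z=(x^{p^i})^\sharp$ has valuation $2/(p(p^2-1))$. Since $\sharp$ is additive modulo $p$, we get

$$v_p(\gamma z-z)\ge v_p(z)+2/p\qquad(\gamma\in I^w).$$

The elements of $G_{\mathbf Q_p}$ satisfying this inequality form an open subgroup containing $I^w$. It is $G_{K_1}$ for a finite tame extension $K_1$.

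Le Borgne's sharp form of the Ax–Sen–Tate theorem [LB10, §1.3] says that if $v_p(\gamma z-z)\ge t$ for all $\gamma\in G_{K_1}$, then $\sup_{b\in K_1}v_p(z-b)\ge t-1/(p-1)$. Since $2/p>1/(p-1)$, some $b\in K_1$ has $v_p(z-b)>v_p(z)$. Then $v_p(b)=v_p(z)$ has denominator divisible by $p$, which is impossible. So $\psi(\gamma)-1$ is a uniformizer for some $\gamma\in I^w$. This proves the assertion for $I_K$.

For $p\ge5$, take this $\gamma$, and take $\gamma'\in I_L$ such that the residue of $\rho(\gamma')$ is not in $\mathbf F_p$. Their commutator lies in $I_L$. A computation modulo $p\mathcal O_D$ shows that its image under $\rho$ is $1$ plus a uniformizer. This proves the assertion for $I_L$. ∎

## 7. Proof of the main results

*Proof of Theorem A.* The ring $\mathbf Z_p[\rho(I_L)]$ is not commutative. Otherwise $\rho(I_K)$ would be solvable, since $I_K/I_L=\Gamma$ is solvable. Then $\det\operatorname{Ad}=\chi$ would have finite order by Proposition 6.2.

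Every $G_\Delta$ contains $I_L$. So Corollary 5.3 gives a single $N$ such that $p^NR=0$ whenever an infinite closed subgroup has a regular lift over an Artinian ring $R$.

(1) A lift of an open subgroup over a coefficient ring $R$ is regular modulo every $\mathfrak m^\ell$, by Proposition 3.2. Hence $p^N\in\bigcap_\ell\mathfrak m^\ell=0$.

(2) Suppose that an element $g$ of infinite order has such a lift. After replacing $g$ by a power, we may assume that $g\in\Gamma_0$. Applying Lemma 2.1(3) modulo each $\varpi^\ell$ gives a lift of $g^{\mathbf Z_p}$ over $\mathcal O_F$ that commutes with the Frobenius lift. By Proposition 4.1 it is regular modulo each $\varpi^\ell$. Then $p^N=0$ in $\mathcal O_F$, which is absurd.

(3) If $pR=0$, then $R$ is a $k$-algebra, and extension of scalars gives a lift. The converse follows as in (1), with $N=1$, by Proposition 6.3 and Corollary 5.3. ∎

*Proof of Theorem B.* Suppose first that $R$ is Artinian. Propositions 3.2 and 5.2 give a $\Gamma$-point $u$ over $R$. Every element of $\breve R$ is fixed by a power of $\sigma$, so Proposition 5.4 applies for a suitable $j$.

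Now let $R=\mathcal O_F$. The same propositions give compatible $\Gamma$-points $u_\ell$ over the rings $\mathcal O_F/\varpi^\ell$. No power of $p$ vanishes in all these rings, so $\rho(I_K)$ is commutative by Corollary 5.3. By Proposition 6.2(2), $\det\operatorname{Ad}$ has finite order.

Let $\gamma$ and $j$ be as in Proposition 6.2(1). Since $\rho(\gamma)=1$, the identity of $H$ lifts to an isomorphism $\mathcal H_{\gamma u_\ell}\to\mathcal H_{u_\ell}$. Hence $\sigma^ju_\ell=\gamma u_\ell=u_\ell$ for all $\ell$. Proposition 5.4 now gives a lift of $\Gamma$ over $\mathcal O_F$ that commutes with a Frobenius lift. ∎
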